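# On the optimality of particle Gibbs samplers and the cost of Feynman-Kac path simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle Gibbs sampler needs a number of particles proportional to the time horizon $n$, hence of order $n^2$ simulated transitions. We prove that no exact algorithm that accesses the transitions only by simulation can do better. The bound holds at every non-atomic model with informative potentials, even if exactness is required only for arbitrarily small smooth perturbations of that model. It rests on a converse to the duality formula of Del Moral, Kohn and Patras. The same converse gives the smallest asymptotic variance per simulated transition, with its exact constant.

We also determine the cost of sampling the path measure of an exponentially stable model within total variation distance $\varepsilon$. It is of order $n\min\{n,\log(n/\varepsilon)\}$ for all $0\le\varepsilon\le1/2$.

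## 1 Introduction

Particle Markov chain Monte Carlo methods, introduced by Andrieu, Doucet and Holenstein [1], sample the path distribution of a hidden Markov or Feynman-Kac model by embedding a particle system in a Markov chain. Two features account for much of their use. They are *exact*: the target is invariant for any number $N$ of particles. They are also *plug-and-play* [4]: the transitions are simulated, but their densities are never evaluated. This second feature is essential for diffusions, reaction networks and epidemic models.

The convergence of the particle Gibbs sampler was analysed in [5, 2, 17, 8]. Del Moral, Kohn and Patras [8] identified it with a Gibbs sampler through a duality formula, and showed that its contraction coefficient is of order $n/N$ for stable models. An effective iteration thus simulates of order $n^2$ transitions. When densities can be evaluated, backward or ancestor sampling [22, 18] remains exact and mixes in $O(n\log n)$ operations under strong mixing [14].

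Without densities there are many other exact schemes, such as Metropolis-Hastings versions, island models and alternative resampling rules. Their comparison is among the problems left open in [8]. To our knowledge, it was not known whether the quadratic cost belongs to these constructions or to the problem itself.

In the first part of the article we show that it belongs to the problem. Every exact simulation-based algorithm satisfies an averaged form of the duality formula of [8]. As a result, it needs of order $n^2$ simulations to renew the early states of a path, whatever it knows about the smoothness or the stability of the model. We also compute the optimal asymptotic variance over all such algorithms.

In the second part we allow an error $\varepsilon$ and find the complexity of path sampling up to constants. Exact sampling costs $n^2$, whereas any polynomially small error costs $n\log n$. Both orders are attained without densities, and neither can be improved.

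The closest lower bound we know is due to Golowich, Moitra and Rohatgi [11]. It is a near-quadratic worst-case bound for sampling from an approximate counting oracle; related bounds appear in [10, 23]. Our quadratic bound holds model by model, including uniformly mixing models for which approximate sampling is nearly linear. The optimal variance within a class of splitting schemes, and the binned allocation that attains it, come from the weighted ensemble literature [21, 3]. We borrow that allocation, but our lower bound is not restricted to splitting schemes. Lee, Doucet and Łatuszyński [15] gave an $O(n^2)$ perfect sampler based on conditional particle systems and Bernoulli factories. It needs a guaranteed lower bound on the probability of hitting an artificial atom, which is calibrated with the normalizing constant. Our perfect sampler uses the same ingredients and removes this requirement.

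Section 2 describes the models and states the results. Section 3 proves the converse duality formula, and Section 4 derives its consequences. Sections 5 and 6 prove the upper and the lower complexity bounds. Section 7 discusses extensions and limitations.

## 2 Presentation of the models and statement of the results

### 2.1 Feynman-Kac measures and simulation-based algorithms

Let $S$ be a standard Borel space. Consider a Markov chain on $S$ with initial law $\eta_0$ and transitions $M=(M_1,\dots,M_n)$, and let $G_0,\dots,G_{n-1}$ be bounded, strictly positive functions. The target measure on $S^{n+1}$ is

$$\pi(dx_{0:n})=\frac1Z\,\eta_0(dx_0)\prod_{t=1}^nG_{t-1}(x_{t-1})M_t(x_{t-1},dx_t).$$

We set $Q_t(x,dy)=G_{t-1}(x)M_t(x,dy)$, $Q_{p,q}=Q_{p+1}\cdots Q_q$ and $h_t=Q_{t,n}(1)$. Under $\pi$ the coordinates form a Markov chain with transitions

$$M^h_t(x,dy)=M_t(x,dy)\,h_t(y)/M_t(h_t)(x).$$

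Total variation distances are suprema over sets, and $\beta(K)=\sup_{x,y}\|K(x,\cdot)-K(y,\cdot)\|_{\rm tv}$ is the Dobrushin coefficient of a Markov kernel $K$.

**Definition 2.1.** A *simulation-based algorithm* knows $n$, $\eta_0$ and the potentials. It receives a random seed and possibly an input path $X$. It learns about $M$ only through *queries*: the answer to the query $(t,x)$ is a fresh sample from $M_t(x,\cdot)$. Its queries, its decision to halt and its output are measurable functions of the seed, the input and the previous answers. Its *cost* $\mathcal C$ is the number of queries.

The algorithm may inspect the states, query at any point and do unlimited computation. The input is always distributed according to the target of the model in force.

An algorithm that returns a path $X'$ is *exact* for $M$ if it halts almost surely and $X'\sim\pi$. An algorithm that returns a bounded number $F$ is *unbiased* for a bounded function $f$ if it halts almost surely and $\mathbb E F=\pi(f)$.

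The particle Gibbs sampler is exact for every $M$. So is a stationary particle Metropolis-Hastings chain run for $m$ steps. Indeed, by the duality formula of [8], its auxiliary particle system can be generated from $X\sim\pi$ by one conditional run, and the total cost is at most $(m+1)Nn$.

We need much less than exactness for every $M$. Fix an algebra $\mathcal A$ of bounded functions that contains the constants and generates the Borel $\sigma$-field, for instance the trigonometric polynomials on a torus. For $u_t,v_t\in\mathcal A$ and small $\theta\in\mathbb R^n$, put

$$M^\theta_t(x,dy)=\big(1+\theta_ts_t(x,y)\big)M_t(x,dy),\qquad s_t(x,y)=u_t(x)\big(v_t(y)-M_t(v_t)(x)\big).\tag{2.1}$$

**Definition 2.2.** An algorithm is *locally exact* (resp. *locally unbiased*) at $M$ if the following two conditions hold.

1. For each choice of $(u_t,v_t)_{t\le n}$, it is exact (resp. unbiased) for $M^\theta$ for all $\theta$ in some neighbourhood of $0$. The neighbourhood may depend on the choice.
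2. Under $M$, its cost has some finite exponential moment.

Such an algorithm may be designed with full knowledge of the reference model $M$. In Sections 2.2, 2.3, 3 and 4 we assume that

$$\text{(D)}\qquad\text{the measures }M_t(x,\cdot)\text{ have no atoms.}$$

### 2.2 The quadratic barrier

The influence of the potentials after time $k$ is measured by

$$\Lambda_k=\operatorname*{ess\,inf}_{\pi}\sum_{k<t\le n}d_t(x_{t-1}),\qquad d_t(x)=\|M^h_t(x,\cdot)-M_t(x,\cdot)\|_{\rm tv}.$$

**Theorem 2.3.** *Consider an algorithm that is locally exact at $M$, with mean cost $C$. For every $0\le k<n$ with $\Lambda_k>0$,*

$$\mathbb P(X'_k\ne X_k)\le\frac{C+n}{\Lambda_k^2}.\tag{2.2}$$

*If the cost is almost surely bounded by a constant $C$, then also*

$$\mathbb P(X'_k\ne X_k)\le2\exp\Big(-\frac{2\Lambda_k^2}{5(C+n)}\Big).\tag{2.3}$$

*Consequently, for $k\ge1$, the kernel $K$ of the transition $X\leadsto X'$ satisfies*

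$$\max\{1-\beta(K),\operatorname{gap}(K)\}\le(C+n)/\Lambda_k^2,$$

*and $\sup_x\|K^m(x,\cdot)-\pi\|_{\rm tv}\le1/2$ requires $mC\ge\Lambda_k^2/2-n$.*

Here $\operatorname{gap}(K)=\inf_f\mathbb E[(f(X')-f(X))^2]/(2\operatorname{Var}_\pi f)$. In the usual models $\Lambda_k$ is of order $n-k$, as the following examples show.

*Strongly mixing models.* Suppose that $G_t(x)\le gG_t(y)$ for all $x,y$, and that the $M_t(x,\cdot)$ have densities in $[1/\mu,\mu]$ with respect to a probability measure $\nu$. Write $\operatorname{dev}(\phi)=\inf_{c\in\mathbb R}\nu(|\phi-c|)$. We check in Section 4.2 that

$$\Lambda_k\ge\frac1{4g^2\mu^6}\sum_{k<t<n}\operatorname{dev}(\log G_t).\tag{2.4}$$

When these deviations are bounded below, (2.3) shows that every exact scheme with at most $Nn$ simulations renews $X_1$ with probability at most $2e^{-cn/N}$. The particle Gibbs sampler does so with probability at least $e^{-c'n/N}$ [2]. It is therefore optimal up to a constant factor in $N$.

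*Linear Gaussian models.* Take an autoregression observed in additive noise, with both noises standard normal. For $t<n$, the law $M_t^h(x,\cdot)$ is Gaussian with variance at most $1/2$, while $M_t(x,\cdot)$ has variance $1$. Hence $\Lambda_k\ge c(n-k-1)$ for a universal $c>0$, whatever the data.

*Static parameters.* An unknown parameter can be included in the state, with its prior in $\eta_0$. The perturbations (2.1) leave it static, and (2.4) can be applied for each of its values. If the resulting bound is of order $n$ uniformly in the parameter, then (2.2) with $k=0$ shows that moving the parameter with a fixed probability costs order $n^2$. This applies to particle marginal Metropolis-Hastings and to all its locally exact competitors.

### 2.3 The optimal asymptotic variance

Let $f$ be bounded and $\bar f=f-\pi(f)$. Define functions of $z_{0:t}$ by backward recursion:

$$\varphi_n=\bar f,\qquad\varphi_{t-1}(z_{0:t-1})=\int Q_t(z_{t-1},dy)\,\varphi_t(z_{0:t-1},y).$$

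Let $\sigma_t(z_{0:t-1})$ be the standard deviation of $\varphi_t(z_{0:t-1},Y)$ when $Y\sim M_t(z_{t-1},\cdot)$, and set

$$B(f)=\sum_{t=1}^n\int\pi(dz)\,\frac{\sigma_t(z_{0:t-1})}{M_t(h_t)(z_{t-1})}.$$

**Theorem 2.4.** *(i) If the estimators $F_m$ are locally unbiased for $f$ at $M$, with mean costs $C_m\to\infty$, then*

$$\liminf_mC_m\operatorname{Var}(F_m)\ge B(f)^2.$$

*(ii) Suppose that the potentials are bounded away from zero, and let $\varepsilon>0$. There are estimators $F_m$, each with bounded cost and unbiased for all choices of the transitions, such that at $M$ we have $C_m\to\infty$ and*

$$\limsup_mC_m\operatorname{Var}(F_m)\le(B(f)+\varepsilon)^2.$$

*(iii) If $f$ depends only on $x_{0:k}$, then $B(f)\ge2\Lambda_k\,\pi(|\bar f|)$.*

Assertion (i) covers the ergodic averages of any locally exact chain, with or without Rao-Blackwellization.

### 2.4 The complexity of path sampling

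Let $\eta^x_{p,q}=Q_{p,q}(x,\cdot)/Q_{p,q}(1)(x)$ and $\beta_{p,q}=\sup_{x,y}\|\eta^x_{p,q}-\eta^y_{p,q}\|_{\rm tv}$. Fix $g>1$, $a\ge1$ and $\lambda>0$. We consider the exponential form of the stability condition of [8]:

$$\text{(H)}\qquad G_t(x)\le gG_t(y),\qquad\beta_{p,q}\le ae^{-\lambda(q-p)}\quad(0\le p\le q\le n).$$

Consider the algorithms without input whose output is within distance $\varepsilon$ of $\pi$ for every model on $S=[0,1)$ satisfying (H). They may use $g,a,\lambda$. Let $\operatorname{Comp}(n,\varepsilon)$ be the infimum of their worst-case mean costs over these models.

**Theorem 2.5.** *There are constants $c_1,c_2,n_0>0$, depending only on $(g,a,\lambda)$, such that for all $n\ge n_0$ and $0\le\varepsilon\le1/2$,*

$$c_1\,n\min\{n,\log(n/\varepsilon)\}\le\operatorname{Comp}(n,\varepsilon)\le c_2\,n\min\{n,\log(n/\varepsilon)\},$$

*with $\log(n/0)=\infty$. The upper bound holds on every standard Borel space.*

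No moment condition beyond the mean is imposed here. The lower bound already holds for models arbitrarily close to one with independent coordinates.

## 3 A converse duality formula

### 3.1 Edges and lines

An algorithm without input is regarded as ignoring one. Let $\mathcal E_t$ consist of the input edge $(X_{t-1},X_t)$ and of one edge $(x,y)$ for each query $(t,x)$ with answer $y$. The set of *lines* of length $t$ is

$$\mathcal L_t=\{z_{0:t}:\ (z_{l-1},z_l)\in\mathcal E_l\ \text{ for }1\le l\le t\}.$$

By (D), almost surely each answer differs from all the points that appeared before it. Hence each edge ends at most one line, and the input edge ends the line $X_{0:t}$. Moreover, when a query is made, it is already known whether its edge will end a line, and what the earlier coordinates of that line are.

We call $\psi(z_{0:t})$ *centered* if $\int M_t(z_{t-1},dy)\,\psi(z_{0:t-1},y)=0$ for all $z_{0:t-1}$. By the preceding remark, sums of bounded centered functions over the lines ended by successive queries are martingales.

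### 3.2 The formula

**Theorem 3.1.** *Let $1\le t\le n$.*

*(a) If $F$ is locally unbiased for $f$ at $M$, then for every bounded centered $\psi$,*

$$\mathbb E\Big[F\sum_{z\in\mathcal L_t}\psi(z)\Big]=\mathbb E\big[f(X)\,\psi(X_{0:t})\big].$$

*(b) If an algorithm is locally exact at $M$, then for every bounded $\psi(x',z_{0:t})$ that is centered in $z$ for each path $x'$,*

$$\mathbb E\Big[\sum_{z\in\mathcal L_t}\psi(X',z)\Big]=\mathbb E\big[\psi(X,X_{0:t})\big].$$

For particle Gibbs, (b) follows from the duality formula of [8]. Given $X'$, the population is a conditional particle system with frozen path $X'$, so the other lines contribute zero. The theorem says that exactness alone forces this identity.

**Proof.** Fix perturbations (2.1), and set

$$L_\theta=\prod_{l=1}^n\prod_{e\in\mathcal E_l}(1+\theta_ls_l(e)),\qquad\ell_\theta=\prod_{l=1}^n(1+\theta_ls_l(X_{l-1},X_l)).$$

Let $Z^\theta$ be the normalizing constant of the perturbed model. The perturbed target has density $(Z/Z^\theta)\ell_\theta$ with respect to $\pi$. The record of a finished run, consisting of the seed, the input and the answers, has density $(Z/Z^\theta)L_\theta$ with respect to its law under $M$. Unbiasedness therefore reads

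$$\mathbb E[FL_\theta]=\mathbb E[f(X)\ell_\theta]\qquad\text{for small }\theta.$$

For complex $\theta$ we have $|L_\theta|\le(1+c|\theta|)^{\mathcal C+n}$, which is integrable near $\theta=0$. So the left side is holomorphic there and can be differentiated under the expectation. Applying $\partial_{\theta_1}\cdots\partial_{\theta_t}$ at $0$ gives

$$\mathbb E\Big[F\prod_{l\le t}\sum_{e\in\mathcal E_l}s_l(e)\Big]=\mathbb E\Big[f(X)\prod_{l\le t}s_l(X_{l-1},X_l)\Big].\tag{3.1}$$

Let $\Psi$ be a bounded function of $t$ edges $e_l=(x_l,y_l)$. Let $\Delta_l\Psi$ be $\Psi$ minus its integral in $y_l$ with respect to $M_l(x_l,dy_l)$, and put $\Delta=\Delta_1\cdots\Delta_t$. Formula (3.1) says that

$$\mathbb E\Big[F\sum_{e\in\mathcal E_1\times\dots\times\mathcal E_t}\Delta\Psi(e)\Big]=\mathbb E\big[f(X)\,\Delta\Psi\big((X_{l-1},X_l)_{l\le t}\big)\big]\tag{3.2}$$

whenever $\Psi=\prod_lu_l(x_l)v_l(y_l)$ with $u_l,v_l\in\mathcal A$. Both sides are linear in $\Psi$. They are also continuous under bounded pointwise convergence, because $\mathbb E(\mathcal C+1)^t<\infty$. By the functional monotone class theorem, (3.2) holds for all bounded measurable $\Psi$.

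Now choose

$$\Psi=\psi(x_1,y_1,\dots,y_t)\prod_{l=2}^t1\{x_l=y_{l-1}\}.$$

For $l<t$, this function vanishes unless $y_l=x_{l+1}$, so its integral in $y_l$ is zero by (D). Its integral in $y_t$ is zero because $\psi$ is centered. Hence $\Delta\Psi=\Psi$, and (3.2) becomes (a).

For (b), note that $F=f(X')$ is locally unbiased for every bounded $f$. The monotone class argument, applied to the products $f(x')\Psi(e)$, extends (3.2) to bounded joint functions of $(x',e)$. The same choice of $\Psi$ concludes the proof. ∎

The role of (D) recalls Rosenblatt's theorem that a density has no unbiased estimator [20].

## 4 Optimality estimates for exact algorithms

### 4.1 Proof of Theorem 2.3

Let $A_t(x)=\{y:h_t(y)>M_t(h_t)(x)\}$, and now put

$$s_t(x,y)=1_{A_t(x)}(y)-M_t(x,A_t(x)).$$

For fixed $x$, this function takes its values in an interval of length one. Its mean is $0$ under $M_t(x,\cdot)$ and $d_t(x)$ under $M^h_t(x,\cdot)$. Set

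$$I=\sum_{t>k}s_t(X_{t-1},X_t),\qquad D=\sum_{t>k}d_t(X_{t-1})\ge\Lambda_k.$$

Then $I-D$ is a sum of martingale increments under $\pi$. The variance bound $1/4$ and Hoeffding's lemma give

$$\mathbb E(I-D)^2\le n/4,\qquad\mathbb E\cosh(r(I-D))\le e^{r^2n/8}\quad(r>0).\tag{4.1}$$

For $v\in S$, let $W(v)$ be the sum of $s_t(z_{t-1},z_t)$ over the lines $z$ of all lengths $t>k$ that end with a query and satisfy $z_k=v$. Let $W_i(v)$ be the same sum after $i$ queries.

Each query changes at most one of these sums, which is determined before the answer arrives. The increment has conditional mean zero and variance at most $1/4$. Optional stopping and Fatou's lemma give

$$\mathbb EW(X_k)=0,\qquad\mathbb E\sum_vW(v)^2\le C/4.\tag{4.2}$$

Apply Theorem 3.1(b) to $\psi(x',z)=1\{x'_k=z_k\}\,s_t(z_{t-1},z_t)$ and sum over $t>k$. With $A=\{X'_k\ne X_k\}$, this gives $\mathbb E[W(X'_k)+I1_{A^c}]=\mathbb EI$. Using (4.2), we obtain

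$$\mathbb E[I1_A]=\mathbb E\big[(W(X'_k)-W(X_k))1_A\big].$$

Thus $p=\mathbb P(A)$, which we may assume positive, satisfies

$$p\Lambda_k\le\mathbb E\big[\big(W(X'_k)-W(X_k)-(I-D)\big)1_A\big].\tag{4.3}$$

On $A$ we have $(W(X_k')-W(X_k))^2\le2\sum_vW(v)^2$. The Cauchy-Schwarz inequality yields $p\Lambda_k\le\sqrt p\,(\sqrt{C/2}+\sqrt n/2)$, which implies (2.2).

Suppose next that $\mathcal C\le C$, and put $\Phi_i=1+\sum_v(\cosh(rW_i(v))-1)$. If query $i$ contributes to $v$, then Hoeffding's lemma bounds the conditional mean of $\Phi_i$ by

$$\Phi_{i-1}+(e^{r^2/8}-1)\cosh(rW_{i-1}(v))\le e^{r^2/8}\Phi_{i-1}.$$

Hence $W^*=\sup_v|W(v)|$ satisfies $\mathbb E\cosh(rW^*)\le e^{r^2C/8}$. By Jensen's inequality, $p\exp(r\,\mathbb E[W^*\mid A])\le2e^{r^2C/8}$. Optimizing over $r$ gives

$$\mathbb E[W^*\mid A]\le\sqrt{C\log(2/p)/2}.$$

By (4.1), the same bound holds for $|I-D|$ with $n$ in place of $C$. Then (4.3) gives $\Lambda_k\le(2\sqrt C+\sqrt n)\sqrt{\log(2/p)/2}$. Since $(2\sqrt C+\sqrt n)^2\le5(C+n)$, this proves (2.3).

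For $k\ge1$ the law of $X_k$ has no atoms, so

$$\beta(K)\ge\sup_x\|K(x,\cdot)-\pi\|_{\rm tv}\ge1-p.$$

To bound the gap, split $S$ into $j$ sets of equal probability for $X_k$, and take their indicators as test functions. The numerators in the definition of the gap sum to at most $2p$, and the denominators sum to $2(1-1/j)$. Letting $j\to\infty$ gives $\operatorname{gap}(K)\le p$.

Finally, $m$ iterations form a locally exact algorithm with mean cost $mC$; the exponential moment follows from stationarity and Hölder's inequality. If this algorithm is within distance $1/2$ of $\pi$ from every start, then it renews $X_k$ with probability at least $1/2$, and (2.2) applies. ∎

### 4.2 Proof of (2.4)

Put $\kappa=g\mu^2$. Since $h_t=G_tM_{t+1}(h_{t+1})$, the function $\bar h_t=h_t/\nu(h_t)$ takes its values in $[1/\kappa,\kappa]$. For every $x$,

$$d_t(x)=\frac{\int M_t(x,dy)\,|\bar h_t(y)-M_t(\bar h_t)(x)|}{2M_t(\bar h_t)(x)}\ge\frac{\operatorname{dev}(\bar h_t)}{2\mu\kappa}.$$

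Up to an additive constant, $\log G_t=\log\bar h_t-\log M_{t+1}(\bar h_{t+1})$. The logarithm is $\kappa$-Lipschitz on $[1/\kappa,\infty)$. Comparing $\bar h_t$ with one of its medians, and $M_{t+1}(\bar h_{t+1})$ with a median of $\bar h_{t+1}$, we get

$$\operatorname{dev}(\log G_t)\le\kappa\mu\big(\operatorname{dev}(\bar h_t)+\operatorname{dev}(\bar h_{t+1})\big)\le2\kappa^2\mu^2\big(d_t(x_{t-1})+d_{t+1}(x_t)\big)$$

along every path. Summing over $k<t<n$ proves (2.4). ∎

### 4.3 Proof of Theorem 2.4

Let $\gamma_t(dz_{0:t})=\eta_0(dz_0)\prod_{l\le t}Q_l(z_{l-1},dz_l)$. Below, $M_t\varphi_t$ denotes the integral of $\varphi_t$ in its last coordinate. The law of $X_{0:t-1}$ under $\pi$ has density $G_{t-1}M_t(h_t)/Z$ with respect to $\gamma_{t-1}$. Hence

$$B(f)=Z^{-1}\sum_t\gamma_{t-1}(G_{t-1}\sigma_t).$$

*Proof of (i).* For $j\ge1$, the functions

$$\psi_t=(\varphi_t-M_t\varphi_t)\,\sigma_t^{-1}\,1\{\sigma_t\ge1/j\}$$

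are bounded and centered, with conditional variance at most one. Let $I=\sum_t\psi_t(X_{0:t})$, and let $W$ be the sum of the $\psi_t$ over all lines ending with a query. Then $\mathbb EW^2\le C_m$, and $|I|$ is bounded by a constant $c_j$ that does not depend on $m$. Theorem 3.1(a), applied to $F_m-\pi(f)$ and $\bar f$, gives

$$Z^{-1}\sum_t\gamma_{t-1}\big(G_{t-1}\sigma_t1\{\sigma_t\ge1/j\}\big)=\mathbb E\big[(F_m-\pi(f))(W+I)\big]\le\sqrt{\operatorname{Var}F_m}\,\big(\sqrt{C_m}+c_j\big).$$

Let $m\to\infty$, and then $j\to\infty$.

*Proof of (ii).* Fix $\delta>0$. For each $t$, partition the paths $z_{0:t-1}$ into finitely many cells on which $M_t\varphi_t$ and $\sigma_t$ oscillate by at most $\delta$. For a cell $U$ of the $t$-th partition, put

$$\sigma_U=\sup_U\sigma_t+\delta,\qquad c_U=Z^{-1}\gamma_{t-1}(1_UG_{t-1})\,\sigma_U,\qquad N_U=\lfloor mc_U\rfloor+1.$$

Start from $\hat\gamma_0=\eta_0$. Given $\hat\gamma_{t-1}$, consider each cell with $w_U:=\hat\gamma_{t-1}(1_UG_{t-1})>0$. Draw $N_U$ independent paths from $1_UG_{t-1}\hat\gamma_{t-1}/w_U$, extend each of them by one query, and give each the mass $w_U/N_U$. These weighted paths form $\hat\gamma_t$.

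In the *frozen* version of this system, one path of the cell containing $X_{0:t-1}$ is replaced by $X_{0:t}$ at each step. We let $F_m=\hat\gamma_n(f)/\hat\gamma_n(1)$, computed in the frozen version.

As in [8], the paths within a cell are exchangeable. For bounded $\Theta$, the free system therefore satisfies

$$\mathbb E\Big[\int\hat\gamma_t(dz)\,\Theta(z,\hat\gamma_t)\,\Big|\,\hat\gamma_{t-1}\Big]=\int\hat\gamma_{t-1}(dz')\,Q_t(z'_{t-1},dy)\ \mathbb E\big[\Theta((z',y),\hat\gamma_t)\mid\hat\gamma_{t-1},\,(z',y)\text{ frozen}\big].$$

Iterating backward in time shows that, when $X\sim\pi$, the frozen system has density $\hat\gamma_n(1)/Z$ with respect to the free one. Since $\mathbb E\hat\gamma_n=\gamma_n$ in the free system, $F_m$ is unbiased for all choices of the transitions. Moreover,

$$\operatorname{Var}F_m=\mathbb E\big[\hat\gamma_n(\bar f)^2/(Z\hat\gamma_n(1))\big],$$

where this expectation and the following ones refer to the free system.

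The sequence $\hat\gamma_t(\varphi_t)$ is a martingale from $0$ to $\hat\gamma_n(\bar f)$. Its $t$-th increment has conditional variance at most $\sum_Uw_U^2\sigma_U^2/N_U$. Cells with $c_U=0$ are almost surely empty, and the other cells have $N_U\ge mc_U$.

The total masses $\hat\gamma_t(1)$ lie between two positive constants. The same martingale decomposition and the Marcinkiewicz-Zygmund inequality show that $\hat\gamma_t(\phi)-\gamma_t(\phi)=O(m^{-1/2})$ in $L^4$ for each bounded $\phi$. Thus $w_U\to\gamma_{t-1}(1_UG_{t-1})$ and $\hat\gamma_n(1)\to Z$ in $L^4$, while $m\hat\gamma_n(\bar f)^2$ stays bounded in $L^2$. It follows that

$$\limsup_mm\operatorname{Var}F_m\le c:=\sum_{t,U}c_U\le B(f)+2\delta Z^{-1}\sum_t\gamma_{t-1}(G_{t-1}).$$

The cost tends to infinity and is at most $mc+O(1)$. Taking $\delta$ small proves (ii).

*Proof of (iii).* For $t>k$ we have $\varphi_t=\bar f\,h_t$. A standard deviation dominates the mean absolute deviation, so $\sigma_t\ge2|\bar f|\,d_t\,M_t(h_t)$. Summing over $t>k$ gives (iii). ∎

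## 5 Perfect sampling and lookahead windows

### 5.1 Particle estimates

Consider the usual system of $N$ particles. They start independently with law $\eta_0$. At time $t$, each new particle picks a parent with probability proportional to $G_{t-1}$ and moves according to $M_t$. Let $m_t$ be the empirical measure at time $t$, and let $\hat Z=\prod_{t<n}m_t(G_t)$. Let $Y$ be the ancestral line of a uniformly chosen terminal particle.

We write $\mathbb E_y$ for the conditional system in which one particle is frozen along the path $y$. The duality formula [8, Theorem 2.1] gives, for bounded measurable $\Theta$,

$$\mathbb E\big[\hat Z\,\Theta(Y,\hat Z)\big]=Z\int\pi(dy)\,\mathbb E_y\big[\Theta(y,\hat Z)\big].\tag{5.1}$$

In particular $\mathbb E\hat Z=Z$.

**Lemma 5.1.** *Suppose that $h_t(x)\le\kappa h_t(y)$ for all $t,x,y$, and let $N=\lceil6\kappa^3(n+1)\rceil$. In the free system and in every conditional system, both $\hat Z/Z$ and $Z/\hat Z$ have mean at most $2$.*

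**Proof.** Let $\Phi_t$ be the conditional law of a free particle at time $t$ given the past. Then $\Phi_0(h_0)=Z$ and $\Phi_t(h_t)=m_{t-1}(h_{t-1})/m_{t-1}(G_{t-1})$. Therefore

$$\hat Z/Z=\prod_{t=0}^nR_t,\qquad R_t=m_t(h_t)/\Phi_t(h_t).$$

Given the past, $R_t$ is an average of $N$ independent variables in $[1/\kappa,\kappa]$. All of them have mean one, except possibly one deterministic term. So the conditional mean of $R_t-1$ lies in $[-1/N,\kappa/N]$, and that of $(R_t-1)^2$ is at most $2\kappa^2/N$.

Since $1/R=1-(R-1)+(R-1)^2/R$, both $R_t$ and $1/R_t$ have conditional mean at most $1+3\kappa^3/N$. Finally, $(1+3\kappa^3/N)^{n+1}\le e^{1/2}<2$. ∎

### 5.2 A perfect sampler

We use the following theorem of Huber [13, Theorem 1]. Let $b>1$ and $\delta\in(0,1)$ be known. From a coin with unknown bias $r\le(1-\delta)/b$, one can simulate a coin with bias $br$ using at most $9.5\,b/\delta$ flips on average.

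**Proposition 5.2.** *Under the assumption of Lemma 5.1, there is an algorithm that knows $\kappa$ and returns an exact sample from $\pi$ at mean cost $O(\kappa^3(n+1)^2)$. It uses $\eta_0$ only by sampling from it, and these samples are included in the cost.*

**Proof.** Run the free system once and call its estimate $A$. Conditionally on $A$, set

$$p_*=\mathbb E\Big[\frac A{A+\hat Z}\Big],\qquad p(y)=\mathbb E_y\Big[\frac A{A+\hat Z}\Big],\qquad q=\frac A{A+Z}.$$

One particle run produces a coin with bias $p_*$ or $p(y)$. The quantity $A/(A+\hat Z)$ is convex and decreasing in $\hat Z$, and it is concave and increasing in $1/\hat Z$. Jensen's inequality and Lemma 5.1 give

$$q/2\le p_*\le2q,\qquad q/2\le p(y)\le2q.\tag{5.2}$$

These bounds hold for every value of $A$. This is why no guarantee on the pilot run is needed.

We first build a coin with bias $p_*/(8p(y))$. As in the two-coin algorithm [12], choose one of the two coins uniformly, flip it, and repeat until a head appears. The last coin flipped is the $p_*$-coin with probability

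$$r=\frac{p_*}{p_*+p(y)}\le\frac45,$$

and the race takes at most $2/q$ runs on average. Huber's theorem turns races into a coin with bias $9r/8\le9/10$.

Following the power series device of [19], draw $J\ge1$ with $\mathbb P(J=j)=\frac18(\frac89)^j$. Return a head if $J$ of these new coins are all heads. This has probability

$$\frac18\sum_{j\ge1}r^j=\frac{p_*}{8p(y)}.$$

By Wald's identity, the construction uses at most $c/q$ runs on average, for a universal constant $c$.

The sampler repeats the following round until a path is accepted.

1. Run the free system to obtain $(Y,\hat Z)$, and keep $Y$ with probability $\hat Z/(A+\hat Z)$.
2. If $Y$ is kept, accept it with probability $p_*/(8p(Y))$.

By (5.1), the probability that $Y$ is kept and lies in $dy$ is $(Z/A)\,p(y)\,\pi(dy)$. Hence

$$\mathbb P(Y\text{ is accepted},\ Y\in dy)=\frac{Zp_*}{8A}\,\pi(dy),$$

so the output has law $\pi$.

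By (5.2), a round succeeds with probability at least $(1-q)/16$. By Jensen's inequality, it reaches step 2 with probability at most $1-q$. Given $A$, the mean number of runs is therefore at most

$$\frac{16}{1-q}\Big(1+\frac{c(1-q)}q\Big)=16\Big(1+\frac AZ\Big)+16c\Big(1+\frac ZA\Big).$$

By Lemma 5.1, its expectation is bounded by a universal constant. Each run uses at most $N(n+1)$ samples. ∎

### 5.3 The upper bound in Theorem 2.5

We have $Q_{p,q}(1)(x)=\prod_{p\le l<q}\eta^x_{p,l}(G_l)$. Hence (H) gives

$$\frac{Q_{p,q}(1)(x)}{Q_{p,q}(1)(y)}\le\prod_{p\le l<q}\big(1+(g-1)\beta_{p,l}\big)\le\kappa:=\exp\Big(\frac{(g-1)a}{1-e^{-\lambda}}\Big).$$

Proposition 5.2 thus applies on every time interval. We combine it with a lookahead scheme, a classical idea reviewed in [16].

Fix $1\le L\le n+1$, and generate the path in consecutive blocks of length $L$. For the block starting at time $l$, put $p=\min(l+L-1,n)$ and $q=\min(p+L,n)$. Sample exactly from the Feynman-Kac measure on the times $l,\dots,q$ with initial law $M_l(x_{l-1},\cdot)$, or $\eta_0$ if $l=0$. Keep only the coordinates $l,\dots,p$.

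The true conditional law of this block given $x_{0:l-1}$ has a density with respect to the simulated law that is proportional to

$$\frac{Q_{p,n}(1)(x_p)}{Q_{p,q}(1)(x_p)}=\eta^{x_p}_{p,q}(h_q).$$

This function is constant if $q=n$. Otherwise, the ratio of its supremum to its infimum is at most $1+\kappa\beta_{p,q}\le1+\kappa ae^{-\lambda L}$, and the two laws are within distance $\kappa ae^{-\lambda L}$.

Coupling the blocks one after another bounds the total error by $(n+1)\kappa ae^{-\lambda L}$. The error is zero if $L=n+1$. There are at most $2(n+1)/L$ blocks, each of mean cost $O(L^2)$. It remains to take

$$L=\min\Big\{n+1,\ \big\lceil\lambda^{-1}\log\big((n+1)\kappa a/\varepsilon\big)\big\rceil\Big\}.\qquad∎$$

## 6 Hidden spin models and the lower bound

We hide a sign in each state, and pass it to the offspring through a noisy channel, as in broadcasting on trees [9]. Over a window of length $\tau$, the target biases the first sign by an amount of order $\tau\rho^\tau$. Each query reveals information of order at most $\rho^{2\tau}$ about that sign. Reproducing the bias therefore takes of order $\tau^2$ queries per window, and the attenuation $\rho^\tau$ cancels.

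### 6.1 Description of the models

Let $\eta_0$ be the Lebesgue measure on $[0,1)$. Let $\chi=1$ on $[0,\frac12)$ and $\chi=-1$ on $[\frac12,1)$. Set

$$G_t=1+\alpha\chi,\qquad\alpha=\frac{g-1}{g+1},\qquad\rho=\frac{e^{-\lambda}}8.$$

Fix $1\le\tau\le n-1$, and let $J=\lfloor(n-1)/\tau\rfloor$. The *root levels* are $k=0,\tau,\dots,(J-1)\tau$. For $t=k+j+1$ with $k$ a root level and $0\le j<\tau$, put

$$\delta_t=\rho^{\tau-j},\qquad\rho_t=\rho\,1\{j<\tau-1\}.$$

For $t>J\tau$, put $\delta_t=\rho_t=0$.

Cut $[0,1)$ into $4K$ equal intervals. Let $\omega_0,\dots,\omega_n$ be $\{\pm1\}$-valued functions that are constant on these intervals and have mean zero on each half of $[0,1)$. Then

$$M^\omega_t(x,dy)=\big(1+\rho_t\,\omega_{t-1}(x)\omega_t(y)\big)\big(1+\delta_t\,\omega_{t-1}(x)\chi(y)\big)\,dy$$

is a Markov kernel, with density in $[(1-\rho)^2,(1+\rho)^2]$.

These models satisfy (H). Indeed, $\eta^x_{p,q}$ is the law at time $q$ of the chain started from $x$ at time $p$ whose transitions are proportional to $M^\omega_t(x,dy)\,Q_{t,q}(1)(y)$. Any two rows of such a transition have density ratio at least

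$$\Big(\frac{1-\rho}{1+\rho}\Big)^4\ge1-8\rho.$$

Therefore $\beta_{p,q}\le(8\rho)^{q-p}=e^{-\lambda(q-p)}$.

Let $H(x)=\sum_k\omega_k(x_k)$, where the sum runs over the root levels.

**Lemma 6.1.** *Under the target $\pi^\omega$, the $J$ terms of $H$ are independent signs with a common mean $b\ge\alpha\tau\rho^\tau/2$. This mean does not depend on $\omega$ or $K$.*

**Proof.** Write $\zeta_t=\omega_t(x_t)$, and integrate each $x_t$ over a level set of $\omega_t$. This shows that the law of $\zeta$ is proportional to

$$\prod_{t}(1+\rho_t\zeta_{t-1}\zeta_t)(1+\alpha\delta_t\zeta_{t-1}).$$

Since $\rho_t=0$ at multiples of $\tau$, the windows are independent and identically distributed. Summing out the spins of a window from the right leaves a factor $1+b_j\zeta_{k+j}$, where

$$b_\tau=0,\qquad b_j=\frac{\alpha\rho^{\tau-j}+\rho b_{j+1}}{1+\alpha\rho^{\tau-j}\rho b_{j+1}}\in[0,1).$$

The denominator is at most $1+\rho^{\tau-j}$. Hence

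$$b=b_0\ge\alpha\tau\rho^\tau\exp\Big(-\frac\rho{1-\rho}\Big)\ge\frac{\alpha\tau\rho^\tau}2.\qquad∎$$

### 6.2 The hidden simulator

Fix an algorithm that has error at most $\varepsilon$ and mean cost at most $C$ for all the models $M^\omega$. Denote its output by $Y$. A *node* is a pair $(t,x)$ that appears as the starting point of a query, as an answer or in the output.

We run the algorithm against the following simulator, and write $\tilde{\mathbb P}$ for the resulting law. Each node $v$ receives a hidden spin $\zeta(v)$ when it first appears. A node proposed by the algorithm receives an independent fair sign. If $(t-1,x)$ has spin $u$, then the answer $y$ to the query $(t,x)$ and its spin $u'$ have joint density

$$\tfrac12(1+\rho_tuu')(1+\delta_tu\chi(y)).$$

Only $y$ is revealed. Let $\tilde H=\sum_k\zeta(k,Y_k)$, again over the root levels.

**Lemma 6.2.** *We have $\tilde{\mathbb E}\,\mathcal C\le C$, and the law of $\tilde H$ is within distance $\varepsilon$ of the law of $H$ under $\pi^\omega$.*

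**Proof.** Choose the $\omega_t$ independently and uniformly among the admissible functions. Stop the algorithm after at most $\ell$ queries, keeping its output if it has halted.

Compare this with the run in which all answers are uniform on $[0,1)$. Relative to that run, the record under $M^\omega$ has a density bounded by $4^\ell$, namely the product of the transition densities over its edges. Almost surely, every answer is a new node.

A fixed record has finitely many nodes. For large $K$, distinct nodes of the same level lie in distinct intervals. Their $\omega$-values therefore converge in law to independent fair signs as $K\to\infty$. By dominated convergence, the joint law of the record and of these values converges in total variation to its law under $\tilde{\mathbb P}$.

It follows that $\tilde{\mathbb E}(\mathcal C\wedge\ell)\le C$ for every $\ell$, which is the first assertion. Since $\{\mathcal C>\ell\}$ has probability at most $C/\ell$ in all these models, the law of $H(Y)$, averaged over $\omega$, converges to the law of $\tilde H$. For each $\omega$, the law of $H(Y)$ is within distance $\varepsilon$ of the fixed law described in Lemma 6.1. ∎

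Let $\mathcal F$ be generated by the seed and all the answers. Put $m(v)=\tilde{\mathbb E}[\zeta(v)\mid\mathcal F]$, and let $V=\sum_k|m(k,Y_k)|$.

**Lemma 6.3.** *Given $\mathcal F$, the terms of $\tilde H$ are independent. Moreover, $\tilde{\mathbb E}V\le\rho^\tau\sqrt{2JC}$.*

**Proof.** Let $\mathcal F_i$ be generated by the seed and the first $i$ answers. The choices of the algorithm depend only on these data. So the conditional law of the spins given $\mathcal F_i$ is proportional to the product, over the edges created so far, of

$$\big(1+\rho_t\,\zeta(t-1,x)\,\zeta(t,y)\big)\big(1+\delta_t\,\zeta(t-1,x)\,\chi(y)\big).$$

This is an Ising model with external fields on a forest, whose bonds are the edges with $\rho_t\ne0$. Each component is a tree inside a single window, and it contains at most one node of a root level. This proves the independence.

In such a tree, the conditional mean of a spin, given the spin $u$ of its parent, equals $(w+\rho u)/(1+\rho wu)$ for some $|w|<1$. This is an affine function of $u\in\{\pm1\}$, with slope

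$$\frac{\rho(1-w^2)}{1-\rho^2w^2}\in[0,\rho].$$

Along a branch the spins form a Markov chain, so the slopes multiply. Thus, if $v'$ is $j$ generations below $v$,

$$|\operatorname{Cov}(\zeta(v),\zeta(v')\mid\mathcal F_i)|\le\rho^j.\tag{6.1}$$

Put $m_i(v)=\tilde{\mathbb E}[\zeta(v)\mid\mathcal F_i]$. This is zero for a node of a root level when that node first appears. Suppose that query $i$ starts from a node $v'$ of level $t-1=k+j$. Its answer $y$ has conditional density $1+\delta_tm_{i-1}(v')\chi(y)$, and Bayes' formula gives

$$m_i(v)-m_{i-1}(v)=\frac{\delta_t\,\chi(y)\operatorname{Cov}(\zeta(v),\zeta(v')\mid\mathcal F_{i-1})}{1+\delta_t\,m_{i-1}(v')\,\chi(y)}.$$

This increment has conditional mean zero. It vanishes for all nodes $v$ of root levels except at most one. By (6.1), its conditional second moment is at most

$$\frac{\delta_t^2\rho^{2j}}{1-\delta_t^2}\le2\rho^{2\tau}.$$

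Queries with $t>J\tau$ change nothing. Summing over the queries and using Fatou's lemma, we get $\tilde{\mathbb E}\sum_vm(v)^2\le2\rho^{2\tau}C$, where $v$ runs over the nodes of root levels. The Cauchy-Schwarz inequality concludes the proof. ∎

### 6.3 The lower bound in Theorem 2.5

We claim that $\tilde{\mathbb E}V\ge Jb/16$ under either of the conditions

$$\text{(A)}\quad\varepsilon\le\alpha\rho^\tau/8,\qquad\qquad\text{(B)}\quad(n-1)\,\alpha^2\rho^{2\tau}\ge640.$$

Under (A) we have $\varepsilon\le b/4$. Since $|H|\le J$, Lemmas 6.1 and 6.2 give

$$\tilde{\mathbb E}V\ge\tilde{\mathbb E}\tilde H\ge Jb-2\varepsilon J\ge Jb/2.$$

Under (B), the inequality $J\ge(n-1)/(2\tau)$ yields $Jb^2\ge80$. Chebyshev's inequality gives $\pi^\omega(H\le Jb/2)\le4/(Jb^2)$. By Lemma 6.3, given $\mathcal F$, the variable $\tilde H$ has variance at most $J$ and mean at most $V$. Therefore

$$1-\frac4{Jb^2}-\varepsilon\le\tilde{\mathbb P}\Big(\tilde H>\frac{Jb}2\Big)\le\frac{16}{Jb^2}+\frac{4\,\tilde{\mathbb E}V}{Jb}.$$

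Since $\varepsilon\le1/2$, the claim follows.

Combining the claim with Lemmas 6.1 and 6.3, we obtain

$$C\ge\frac{\alpha^2J\tau^2}{2048}\ge\frac{\alpha^2(n-1)\,\tau}{4096}.$$

Let $n$ be large. Condition (B) allows a choice $\tau\ge c\log n$, which suffices when $\varepsilon\ge1/n$. When $\varepsilon<1/n$, condition (A) allows a choice $\tau\ge c\min\{n,\log(1/\varepsilon)\}$, and then $\log(n/\varepsilon)\le2\log(1/\varepsilon)$. In both cases $c>0$ depends only on $g$ and $\lambda$. The proof of Theorem 2.5 is complete. ∎

## 7 Some extensions and open questions

*Island models.* An island particle Gibbs sampler with $N$ islands of $N'$ individuals is an exact algorithm of cost at most $nNN'$. When $\Lambda_1$ is of order $n$, Theorem 2.3 shows that its gap is at most $2\exp(-cn/(NN'))$. Islands can reduce parallel running time, but they cannot reduce the order of the total work.

*Continuous time.* The upper bound in Theorem 2.5 uses only (H). It applies to continuous time Feynman-Kac models, with path segments over unit intervals as states. The number of simulated segments is then uniform over all time discretizations that satisfy (H) with the same constants.

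*Limitations.* Our lower bounds concern simulators that use fresh randomness at each call. They do not cover methods that control the random inputs of the simulator [7], or that couple two transitions [6]. The complexity in those settings is not determined here, and neither is its dependence on the number of states when $S$ is finite.

The sampler of Section 5 needs known stability constants, and we have not tried to make it practical. The estimators in Theorem 2.4(ii) are tuned to the reference model. It would be useful to know whether an adaptive conditional particle system can attain $B(f)^2$ without this tuning.

## References

[1] C. Andrieu, A. Doucet, R. Holenstein. Particle Markov chain Monte Carlo methods. *J. R. Stat. Soc. B* 72 (2010).

[2] C. Andrieu, A. Lee, M. Vihola. Uniform ergodicity of the iterated conditional SMC and geometric ergodicity of particle Gibbs samplers. *Bernoulli* 24 (2018).

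[3] D. Aristoff, J. Copperman, G. Simpson, R. J. Webber, D. M. Zuckerman. Weighted ensemble: recent mathematical developments. arXiv:2206.14943.

[4] C. Bretó, D. He, E. L. Ionides, A. A. King. Time series analysis via mechanistic models. *Ann. Appl. Stat.* 3 (2009).

[5] N. Chopin, S. S. Singh. On particle Gibbs sampling. *Bernoulli* 21 (2015).

[6] H.-D. Dau, N. Chopin. On backward smoothing algorithms. *Ann. Statist.* 51 (2023).

[7] G. Deligiannidis, A. Doucet, M. K. Pitt. The correlated pseudomarginal method. *J. R. Stat. Soc. B* 80 (2018).

[8] P. Del Moral, R. Kohn, F. Patras. On particle Gibbs Markov chain Monte Carlo models. arXiv preprint (2014).

[9] W. Evans, C. Kenyon, Y. Peres, L. J. Schulman. Broadcasting on trees and the Ising model. *Ann. Appl. Probab.* 10 (2000).

[10] N. Golowich, F. Chen, D. Rohatgi, R. Singhal, C. Domingo-Enrich, D. J. Foster, A. Krishnamurthy. Reject, resample, repeat: understanding parallel reasoning in language model inference. arXiv:2603.07887.

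[11] N. Golowich, A. Moitra, D. Rohatgi. The power of test-time training for approximate sampling. arXiv:2606.11437.

[12] F. B. Gonçalves, K. Łatuszyński, G. O. Roberts. Barker's algorithm for Bayesian inference with intractable likelihoods. *Braz. J. Probab. Stat.* 31 (2017).

[13] M. Huber. Nearly optimal Bernoulli factories for linear functions. *Combin. Probab. Comput.* 25 (2016). arXiv:1308.1562.

[14] J. Karjalainen, A. Lee, S. S. Singh, M. Vihola. Mixing time of the conditional backward sampling particle filter. arXiv:2312.17572.

[15] A. Lee, A. Doucet, K. Łatuszyński. Perfect simulation using atomic regeneration with application to sequential Monte Carlo. arXiv:1407.5770.

[16] M. Lin, R. Chen, J. S. Liu. Lookahead strategies for sequential Monte Carlo. *Statist. Sci.* 28 (2013).

[17] F. Lindsten, R. Douc, E. Moulines. Uniform ergodicity of the particle Gibbs sampler. *Scand. J. Stat.* 42 (2015).

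[18] F. Lindsten, M. I. Jordan, T. B. Schön. Particle Gibbs with ancestor sampling. *J. Mach. Learn. Res.* 15 (2014).

[19] Ş. Nacu, Y. Peres. Fast simulation of new coins from old. *Ann. Appl. Probab.* 15 (2005).

[20] M. Rosenblatt. Remarks on some nonparametric estimates of a density function. *Ann. Math. Statist.* 27 (1956).

[21] R. J. Webber, D. Aristoff, G. Simpson. A splitting method to reduce MCMC variance. arXiv:2011.13899.

[22] N. Whiteley. Contribution to the discussion of [1]. *J. R. Stat. Soc. B* 72 (2010).

[23] Y. Zhu, Y. Lu. On the power of (approximate) reward models for inference-time scaling. arXiv:2602.01381.
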